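# Lifetime of the unstable state and phase selection for a fast oscillator coupled to Glauber spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The position of a harmonic oscillator sets the coupling constant of a ring of $N$ Glauber spins, whose attempt rate is $\delta$ times the oscillator frequency. Bonilla, Prados and Carpio derived formal modulation equations for $\delta\ll1$. They concluded that, below the critical temperature, a large system with random initial spins stabilizes the unstable zero position. We prove that this stabilization is a transient, and we find its duration and its outcome. As $\delta\to0$ and $N\to\infty$, the whole trajectory is determined by one number: the sum of a Gaussian term of order $N^{-1/2}$ and an explicit bias that the modulation equations miss. The bias has order $\delta$, or $\delta^2$ if the oscillator starts at rest. For every fixed $\delta$ and almost every initial position and velocity, the lifetime of the unstable state stays bounded as $N\to\infty$. We also prove an H-theorem for the infinite system, and we derive the modulation equations from the stochastic dynamics with error bounds that hold up to times exponentially long in $N$.

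## 1. Introduction

A mechanical system that exchanges energy with many two-state variables is a simple model of relaxation with memory. Versions in which these variables are Ising spins with Glauber dynamics [1] have been applied to the unzipping of biomolecules [2] and to the rippling of strings [3].

The basic model is due to Prados, Bonilla and Carpio [4]. It has a second order phase transition at the dimensionless temperature $\theta=1$, below which the zero position of the oscillator is unstable. In [5], the same authors studied a fast oscillator. They neglected fluctuations to get an infinite system of *macroscopic equations*, and reduced these to *averaged equations* by a formal multiple scale expansion. Their H-theorem concerns finite $N$ only.

For random initial spins, the averaged equations drive the oscillator to the unstable position. Simulations in [5] with $N=10^8$ appeared to confirm this, and the effect was compared to weak ergodicity breaking. The authors also pointed out a puzzle: the macroscopic equations, which should be the more accurate description, leave the unstable state. We know of no later work that resolves this puzzle or justifies either approximation.

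In this paper we work directly with the stochastic process. Result 1 determines the long time behavior of the macroscopic and averaged equations. Result 2 proves that they approximate the process up to exponentially long times when their solution tends to a stable state. The main result is Result 3, which treats random and nearly random initial spins, where the averaged equations fail. It gives the complete trajectory, the lifetime of the unstable state including its constant term, and the probability of each final phase. Result 4 excludes permanent stabilization for any $\delta$.

Several of the ideas we use are classical. Averaging on infinite time intervals near an attractor goes back to Eckhaus and Sanchez-Palencia; see [6], which also treats higher order averaging. The description of the decay of an unstable state by a random initial condition goes back to Suzuki [7]. Logarithmic exit times and their Gaussian corrections were established for finite dimensional diffusions by Kifer [8], Day [9] and Bakhtin [10]. Error function laws for selection by a weak bias appear in work of Kondepudi and Nelson [11]. The Glauber chain with a prescribed time dependent coupling is solvable [12, 13], and our Lyapunov functional assigns to each of its modes a variable similar to Tool's fictive temperature [14]. These works do not cover our problem. Here the coupling responds to the spins, the noise is an infinite dimensional jump process, and the bias is generated by the fast oscillation in a model with exact reflection symmetry.

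Section 2 sets up the dynamics and section 3 states the results. Section 4 compares them with the simulations published in [5]. The proofs are in section 5, and section 6 concludes. The appendices contain the H-theorem, the spectral analysis and the calculation of the bias.

## 2. Dynamics

We use the nondimensional units of [5]. The spins $\sigma_i=\pm1$ lie on a ring of $N\ge3$ sites, and the oscillator obeys
$$\frac{dx}{dt}=p,\qquad \frac{dp}{dt}=C_1-x,\qquad C_n=\frac1N\sum_{i=1}^N\sigma_i\sigma_{i+n}.\tag{1}$$
Spin $i$ flips at rate $\delta W_i$, where
$$W_i=\frac12-\frac{\gamma(x)}4\,\sigma_i(\sigma_{i-1}+\sigma_{i+1}),\qquad \gamma(x)=\tanh\frac{2x}\theta .\tag{2}$$
We regard all quantities as functions of the slow time $\tau=\delta t$. In this time the total flip rate is at most $N$.

The $C_n$ are random variables. For $i\ne j$ the drift of $\sigma_i\sigma_j$ is $-2\sigma_i\sigma_j(W_i+W_j)$. Hence, if $n$ is not a multiple of $N$,
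$$dC_n=F_n(\gamma(x),C)\,d\tau+dM_n,\qquad F_n(\gamma,C)=\gamma\,(C_{n-1}+C_{n+1})-2C_n,\tag{3}$$
where $C_0=1$ and $M_n$ is a martingale. A flip of $\sigma_i$ changes $C_1$ by $-2\sigma_i(\sigma_{i-1}+\sigma_{i+1})/N$. Squaring, multiplying by $W_i$ and summing gives
$$d\langle M_1\rangle=\frac4N\,[1+C_2-2\gamma(x)C_1]\,d\tau .\tag{4}$$

The macroscopic equations for $X=(x,p,C)$ are
$$\delta\frac{dx}{d\tau}=p,\qquad\delta\frac{dp}{d\tau}=C_1-x,\qquad\frac{dC_n}{d\tau}=F_n(\gamma(x),C),\quad n\ge1.\tag{5}$$
Their equilibria are $x=\mu$, $p=0$, $C_n=\mu^n$, where $\mu=\tanh(\mu/\theta)$. Let $m$ be the largest root. Then $m=0$ for $\theta\ge1$, while for $\theta<1$ there are three roots, $0$ and $\pm m$.

Fix $\rho\in(m,1)$. We work in the Hilbert space with norm $\|C\|^2=\sum_{n\ge1}\rho^{2(n-1)}C_n^2$, in which the cube $Q=\{|C_n|\le1\text{ for all }n\}$ is compact. We can write $F=\gamma\,(e_1+SC)-2C$, where $e_1=(1,0,\dots)$ and $S$ is the sum of the left and right shifts, so that $\|S\|\le\rho+\rho^{-1}$. Thus (5) is an analytic vector field whose derivatives are bounded on bounded sets.

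The cube is invariant under $dC/d\tau=F(\gamma(\tau),C)$ whenever $|\gamma|\le1$, because Picard iteration with the integrating factor $e^{2\tau}$ preserves it. In the stochastic system a flip changes $C$ by $O(1/N)$ in norm. The multiples of $N$ excluded from (3) contribute an error $O(\rho^N)=O(1/N)$ to the drift.

To remove the fast rotation, set
$$A=[p+i(x-C_1)]e^{-it}=Re^{i\phi},\qquad Z=(A,C).\tag{6}$$
Then $x=C_1+R\sin\chi$ and $p=R\cos\chi$, with $\chi=t+\phi$. By (1), $dA=-ie^{-it}dC_1$. So the drift of $Z$ is
$$f(Z,t)=\big(-ie^{-it}F_1(\gamma(x),C),\ F(\gamma(x),C)\big).\tag{7}$$
A bar will denote the mean over one period of $t$ at fixed $Z$. The system $dZ/d\tau=\bar f(Z)$ reads
$$\frac{dC}{d\tau}=F\big(\overline{\gamma(x)},C\big),\qquad\frac{dR}{d\tau}=-(1+C_2)\,\overline{\gamma(x)\sin\chi},\qquad\frac{d\phi}{d\tau}=0 .\tag{8}$$
These are the averaged equations of [5]. We denote their flow by $\Theta_\tau$.

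Since $\overline{\gamma(x)}$ is odd in $C_1$, and after an integration by parts in the equation for $R$,
$$\frac{dC_1}{d\tau}=C_1\,G(Z),\qquad\frac{dR}{d\tau}=-R\,(1+C_2)\,\overline{\gamma'(x)\cos^2\chi}.\tag{9}$$
Here $G$ is smooth and $G(A,0)=\overline{\gamma'(R\sin\chi)}-2$. The linearization of (8) at $Z=0$ is diagonal. Its eigenvalues are $-1/\theta$ for $A$, $-2$ for $C_n$ with $n\ge2$, and
$$\lambda=G(0)=\frac{2(1-\theta)}\theta$$
for $C_1$.

We call an equilibrium a *sink* if its linearization has spectrum in $\mathrm{Re}\,z<0$. The letters $K$ and $c$ denote positive constants whose values may change from line to line.

## 3. Long time dynamics. Main results

### 3.1. General initial conditions

**Result 1.** *Let $\theta>0$ and $C(0)\in Q$.*

*(a) For every $\delta>0$, every solution of (5) converges to an equilibrium.*

*(b) Every solution of (8) converges to the equilibrium with $R=0$ and $\mu=m\,\mathrm{sign}\,C_1(0)$, where $\mathrm{sign}\,0=0$.*

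*(c) For $\theta\ne1$, the equilibria $\mu=\pm m$ are sinks of both systems.*

In particular there are no sustained oscillations. For $\theta\neq1$ the approach to $\pm m$ is exponential, so the algebraic tails found at low temperature in [5] describe an intermediate regime. By (9), a nonzero amplitude in (8) is asymptotically proportional to $e^{-\kappa\tau}$ during this approach, with
$$\kappa=\frac{(1-m^2)^2}{\theta\,(1+m^2)}.\tag{10}$$
This exact rate has the two limits obtained in [5]: $\kappa\to1$ as $\theta\to1$, and $\kappa\sim8e^{-4/\theta}/\theta$ as $\theta\to0$.

**Result 2.** *(a) Fix $\theta\ne1$, $R_{\max}$ and $c_0>0$. There are $K,c,\eta_0>0$ with the following property. Start the stochastic system from any state with $R(0)\le R_{\max}$ and, if $\theta<1$, with $|C_1(0)|\ge c_0$. Then, for all $N$, $T$ and $0<\delta,\eta\le\eta_0$,*
$$\mathbb P\Big(\sup_{\tau\le T}\|Z(\tau)-\Theta_\tau(Z(0))\|>K(\delta+\eta)\Big)\le K(1+T)\,e^{-cN\eta^2}.\tag{11}$$
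*For solutions of (5) with such initial data, the same difference is at most $K\delta$ for all $\tau\ge0$.*

*(b) Fix any $\delta>0$ and a solution $\widetilde X$ of (5) that tends to a sink. There are $K,c,\eta_0>0$ such that, if $\|X(0)-\widetilde X(0)\|\le\eta\le\eta_0$, then $\sup_{\tau\le T}\|X-\widetilde X\|\le K\eta$ outside an event whose probability is bounded as in (11).*

The error of the averaged equations is therefore $O\big(\delta+\sqrt{\ln(2+T)/N}\big)$ in probability. This bound controls $x$ and $p$ themselves, and not only their envelope.

### 3.2. Random and nearly random initial spins

Let $\theta<1$. Fix $x(0)=x_0$ and $p(0)=v_0$, and write $v_0+ix_0=R_0e^{i\phi_0}$. Take $\sigma_1$ uniform, and take the initial bonds $\sigma_i\sigma_{i+1}$, $1\le i<N$, independent with mean $r$. The case $r=0$ gives completely random spins.

Let $Z_*(\tau)=(R_*(\tau)e^{i\phi_0},0)$ be the solution of (8) with $C\equiv0$ and $R_*(0)=R_0$. This is the stabilized solution of [5], and it decays exponentially by (9). Define
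$$\Lambda(\tau)=\int_0^\tau\Big[\overline{\gamma'(R_*\sin\chi)}-2\Big]d\tau',\qquad\Lambda_0=\lim_{\tau\to\infty}[\lambda\tau-\Lambda(\tau)],\qquad s^2=1+4\int_0^\infty e^{-2\Lambda}d\tau .\tag{12}$$
Since $\gamma'\le2/\theta$, we have $0\le\lambda\tau-\Lambda(\tau)\le\Lambda_0<\infty$.

The bias is built from the function
$$b(R,\chi)=\int_\chi^{\pi/2}\gamma(R\sin\chi')\,d\chi'.\tag{13}$$
Put
$$b_1=b(R_0,\phi_0)=\mathrm{sign}(v_0)\int_{|x_0|}^{R_0}\frac{\gamma(y)\,dy}{\sqrt{R_0^2-y^2}},\tag{14a}$$
$$b_2(R)=\frac1{2R}\frac{d}{dR}\Big[R\int_0^{\pi/2}b^2\cos\chi\,d\chi\Big]-2\int_0^{\pi/2}b\,d\chi ,\tag{14b}$$
and
$$B=\delta\,b_1\quad\text{if }v_0\ne0,\qquad B=\delta^2\,b_2(x_0)\quad\text{if }v_0=0.\tag{15}$$
The function $b_2$ is odd and has finitely many real zeros (Appendix C).

Finally, (8) has unique solutions $Z^\pm=(0,C^\pm)$ such that $e^{-\lambda\tau}C^\pm(\tau)\to\pm e_1$ as $\tau\to-\infty$. Their first correlations are $\pm h(\tau)$, where $h$ increases strictly from $0$ to $m$ (Lemma 3).

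**Result 3.** *Let $\delta\to0$, $N\to\infty$ and $r\to0$ along any sequence such that*
$$\delta\,(|r|+\delta^2)=o(a),\qquad a=|r+B|+N^{-1/2}.\tag{16}$$
*There are random variables $\xi$, converging in law to a standard Gaussian, with the following property. Set*
$$\varepsilon=r+B+\frac{s\,\xi}{\sqrt N},\qquad\tau_\varepsilon=\frac{\Lambda_0-\ln|\varepsilon|}\lambda,\tag{17}$$
*and let $\pm$ be the sign of $\varepsilon$. Whenever $\ln(1+T)=o(N)$,*
$$\sup_{0\le\tau\le T}\big\|Z(\tau)-Z_*(\tau)-Z^\pm(\tau-\tau_\varepsilon)\big\|\to0\quad\text{in probability}.\tag{18}$$
*The same holds for the solution of (5) with $C_n(0)=r^n$, on setting $N=T=\infty$.*

For $r=0$, condition (16) places no restriction on the relative size of $\delta$ and $N$, except at the finitely many points with $v_0=0$ and $b_2(x_0)=0$. At those points it reads $\delta^3\sqrt N\to0$.

According to (18), the oscillator follows
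$$x=R_*(\tau)\sin(t+\phi_0)\pm h(\tau-\tau_\varepsilon)+o(1).$$
It settles in the phase $+m$ with probability
$$\frac12\Big[1+\mathrm{erf}\Big(\frac{(r+B)\sqrt N}{s\sqrt2}\Big)\Big]+o(1).\tag{19}$$
For $0<\ell<m$, the first time $t_\ell$ at which $|C_1|\ge\ell$ satisfies
$$\delta\,t_\ell=\frac1\lambda\Big[\Lambda_0-\ln\Big|r+B+\frac{s\,\xi}{\sqrt N}\Big|\Big]+h^{-1}(\ell)+o(1)\tag{20}$$
in probability. For random spins, outside the exceptional points, this gives
$$t_\ell=\frac{\ln\min(\delta^{-k},\sqrt N)+O(1)}{\lambda\delta},\qquad k=\begin{cases}1,&v_0\ne0,\\2,&v_0=0.\end{cases}\tag{21}$$
For $N\ll\delta^{-2k}$ the two phases are equally likely. For $N\gg\delta^{-2k}$ the sign of $B$ determines the phase, and adding spins no longer prolongs the lifetime.

The bias has simple limits. At small amplitude,
$$b_1\sim\frac{2v_0}\theta,\qquad b_2\sim\frac{4(1-\theta)}{\theta^2}\,x_0 .\tag{22}$$
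At $\theta=1$ the first formula agrees with the shift $2\delta v_0$ that appears in the bifurcation calculation of [5, Appendix B]. As $\theta\to0$,
$$b_1\to\arcsin\frac{v_0}{R_0},\qquad b_2\to\frac{\pi-2}{2x_0}-\frac{\pi^2}4\quad(x_0>0).\tag{23}$$
Thus, when the bias dominates, a moving oscillator selects the phase toward which it initially moves. An oscillator released from rest selects its own side if $|x_0|$ is small. It selects the opposite side if $|x_0|$ is large, because $b_2\to-\pi^2/4$ as $x_0\to\infty$ at every $\theta<1$.

### 3.3. Arbitrary values of $\delta$

**Result 4.** *Fix $\theta<1$ and any $\delta>0$.*

*(a) Let $\mathcal S$ be the set of $(x_0,v_0)$ for which the solution of (5) with $C(0)=0$ tends to the origin. Then $\mathcal S$ is closed and has Lebesgue measure zero. For $(x_0,v_0)\notin\mathcal S$, random initial spins and $\ell<m$, there is a constant $K$ such that $\mathbb P(t_\ell\le K)\to1$ as $N\to\infty$.*

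*(b) There is a neighborhood of $X=0$, independent of $N$, whose mean exit time is at most $K\ln N$ for all large $N$ and every initial state.*

## 4. Comparison with published simulations

We report no new simulations. The remarks in this section apply asymptotic formulas at the finite parameter values of [5], and they play no role in the proofs.

Figure 3(g) of [5] has $r=0$, $x_0=0.5$, $v_0=0.1$ and $\delta=0.01$. The macroscopic solution first approaches zero and then moves to the positive phase. Result 3 with $N=\infty$ predicts this outcome, since $b_1>0$.

The stochastic runs in figures 8 and 9 of [5] have $\delta=0.01$ and, according to their captions, $v_0=0$. (The accompanying text quotes $v_0=0.1$; we follow the captions.) This is exactly the case in which the first order bias vanishes. The crossover parameter $\delta^2\sqrt N$ equals $0.1$ for $N=10^6$, where both phases were observed, and it equals $1$ for $N=10^8$.

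By (20), passing from the smaller size to the larger one delays the typical escape by at most about $\ln10/(\lambda\delta)$. This is roughly $2200$ time units at $\theta=0.95$ and $70$ at $\theta=0.37$. A run that ends before the delayed escape looks stabilized.

The puzzle raised in [5] is thus resolved. At fixed $\delta$, the macroscopic equations give the correct limit as $N\to\infty$. Setting $C(0)=0$ in the averaged equations discards both $B$ and the noise, and these two terms determine the escape.

## 5. Derivation of the results in section 3

### 5.1. Derivation of Result 1

Appendix A proves convergence to an equilibrium for both systems, and Appendix B proves (c). It remains to identify the limit in (b) when $\theta<1$. By (9), the sign of $C_1$ is constant in time. If $C_1(0)=0$, the limit must therefore be the origin. If $C_1(0)\neq0$, it cannot be the origin, because $G>0$ near $Z=0$ and $|C_1|$ increases there. ∎

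### 5.2. Derivation of Result 2

The first lemma is a version of the Eckhaus–Sanchez-Palencia argument that allows jumps.

**Lemma 1.** *Let $g$ be a smooth vector field on a Hilbert space, with derivatives bounded on bounded sets. Let $\mathcal K$ be a compact set, each point of which is attracted to a sink. There are $K,\eta_0>0$ with the following property. Suppose that a right continuous path with left limits satisfies*
$$Y(\tau)=Y(0)+\int_0^\tau g(Y)\,d\tau'+\Xi(\tau),\qquad 0\le\tau\le T.$$
*Suppose also that $\|Y(0)-z\|\le\eta\le\eta_0$ for some $z\in\mathcal K$, and that the increments of $\Xi$ over intervals of length at most one have norm at most $\eta$. Then $Y$ stays within $K\eta$ of the solution starting at $z$ throughout $[0,T]$.*

*Proof.* Basins of sinks are open, so we may assume that there is a single sink. Its linearization $\mathcal A$ is bounded and satisfies $\|e^{\mathcal A\tau}\|\le K_0e^{-c\tau}$. Choose $d>0$ such that $\|Dg-\mathcal A\|\le c/(2K_0)$ within distance $2d$ of the sink. Choose $T_0$ after which all orbits from $\mathcal K$ stay within distance $d$ of it.

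On $[0,T_0]$, Gronwall's inequality bounds the error $\Delta$ by $K\eta$. Afterwards, as long as $\|\Delta\|\le d$, variation of constants gives
$$\|\Delta(\tau)\|\le K_0\|\Delta(T_0)\|+\frac12\sup_{[T_0,\tau]}\|\Delta\|+\Big\|\int_{T_0}^\tau e^{\mathcal A(\tau-\tau')}d\Xi(\tau')\Big\|.$$
Integrating by parts on unit intervals and summing a geometric series bounds the last term by $K\eta$. Hence $\|\Delta\|\le K\eta$. The jumps have norm at most $\eta$, so the level $d$ is never reached if $\eta_0$ is small. ∎

We next average to third order while preserving the symmetry
$$P(A,C)=\big(A,((-1)^nC_n)_{n\ge1}\big).$$
The map $(Z,t)\mapsto(PZ,t+\pi)$ changes the sign of $x$. Therefore
$$f(PZ,t+\pi)=Pf(Z,t).\tag{24}$$

**Lemma 2.** *There are smooth maps $u_1,u_2,u_3$, which are $2\pi$-periodic in $t$ with zero mean, and smooth autonomous fields $f_1,f_2$, which commute with $P$, such that $Y=Z-\sum_{j=1}^3\delta^ju_j(Z,t)$ satisfies*
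$$dY=\big[\bar f(Y)+\delta f_1(Y)+\delta^2f_2(Y)+O(\delta^3+N^{-1})\big]d\tau+d\widehat M\tag{25}$$
*for $\delta\le1$, as long as $Z$ stays in a fixed ball. The martingale $\widehat M$ is the compensated sum of the jumps of $Y$, and these differ from the jumps of $Z$ by $O(\delta/N)$. For solutions of (5), omit $\widehat M$ and $N^{-1}$.*

*Proof.* Define the $u_j$ successively as the zero mean solutions of
$$\begin{aligned}\partial_tu_1&=f-\bar f,\\ \partial_tu_2&=D\bar f\,u_1-Du_1\,f-f_1,\\ \partial_tu_3&=D\bar f\,u_2-Du_2\,f-\tfrac12D^2\bar f(u_1,u_1)+Df_1\,u_1-f_2 ,\end{aligned}\tag{26}$$
where $f_1$ and $f_2$ are chosen to give the right hand sides zero mean. Each operation in (26) preserves the symmetry (24). So the $u_j$ satisfy (24), and $f_1,f_2$ commute with $P$.

A jump $\Delta Z$ produces the jump $\Delta Y=\Delta Z-\sum_j\delta^jDu_j\,\Delta Z+O(\delta/N^2)$. The total jump rate is at most $N$, so the drift of $Y$ is
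$$f-\sum_j\delta^{j-1}\partial_tu_j-\sum_j\delta^jDu_j\,f+O(1/N).$$
By (26), this agrees up to $O(\delta^3+1/N)$ with the Taylor expansion of $(\bar f+\delta f_1+\delta^2f_2)(Y)$ about $Z$. ∎

To bound the noise we use Pinelis' argument [15]. Let $\mathcal M$ be a compensated jump martingale in a Hilbert space, starting at zero, with total jump rate at most $N$ and jumps of norm at most $K_1/N$, where $K_1\ge1$. The Hessian of $v\mapsto\cosh(\beta\|v\|)$ has norm at most $\beta^2\cosh(\beta\|v\|)$. Hence $\cosh(\beta\|\mathcal M\|)\exp(-2\beta^2K_1^2\tau/N)$ is a supermartingale for $0<\beta\le N/K_1$. Taking $\beta=N\eta/(4K_1^2)$ with $\eta\le1$ gives
$$\mathbb P\Big(\sup_{\tau\le1}\|\mathcal M(\tau)\|\ge\eta\Big)\le2e^{-N\eta^2/(8K_1^2)}.\tag{27}$$

We now prove Result 2(a). We may assume $N\eta^2\ge1$, since otherwise (11) is trivial for large $K$. The allowed initial states lie in a compact set which, by Result 1, is attracted to sinks. Take a ball that contains all its averaged orbits with a margin of one, and stop the process when it leaves this ball.

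Apply (27) to $\widehat M$ on each interval $[k,k+1]$ with $k\le T$. Outside an event of the probability stated in (11), the terms of (25) other than $\bar f(Y)\,d\tau$ have increments at most $K(\delta+\eta)$ over intervals of length at most one. Since $Y-Z=O(\delta)$, Lemma 1 gives the bound in (11) up to the stopping time. That bound shows that the ball is not left before time $T$. The argument does not depend on the initial value of the fast time $t$. Without noise it proves the claim for (5).

For (b), apply Lemma 1 and (27) directly to (1) and (3), taking for $g$ the field (5). ∎

### 5.3. Derivation of Result 3

We use the invariant manifold theorem in Banach spaces [16]. Near a hyperbolic equilibrium, the points whose forward (or backward) orbits remain in a small neighborhood form a locally invariant manifold. It is tangent to the stable (or unstable) subspace, and these orbits tend to the equilibrium. The manifold is obtained from the implicit function theorem, so it is smooth or analytic when the field is.

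**Lemma 3.** *For $\theta<1$, the solutions $Z^\pm$ exist and have the properties stated in section 3.2. If $z$ is sufficiently small and its $C_1$ component $w$ is nonzero with sign $\pm$, then*
$$\sup_{\tau\ge0}\big\|\Theta_\tau(z)-Z^\pm(\tau+\lambda^{-1}\ln|w|)\big\|\le K\|z\|.\tag{28}$$

*Proof.* By symmetry we may take $w>0$ and put $Z^-=PZ^+$. Write $Z=(w,V)$, where $V$ collects all components other than $C_1$. The unstable manifold of the origin is a curve $V=v(w)=O(w^2)$. Introduce the coordinates
$$\widetilde V=V-v(w),\qquad\omega=w\exp\int_0^w\Big[\frac\lambda{G(w',v(w'))}-1\Big]\frac{dw'}{w'} .$$
The set $\widetilde V=0$ is invariant, and the linear part in the $V$ directions is self-adjoint and at most $-1$. So, in a fixed small neighborhood of the origin,
$$\|\widetilde V(\tau)\|\le e^{-\tau/2}\|\widetilde V(0)\|,\qquad\frac{d\ln\omega}{d\tau}=\frac{\lambda\,G(w,V)}{G(w,v(w))}=\lambda+O(\|\widetilde V\|).$$
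Define $Z^+$ by $\widetilde V=0$ and $\omega=e^{\lambda\tau}$ for large negative $\tau$. The orbit of $z$ has $\widetilde V=O(\|z\|)$ and $\ln\omega(\tau)=\lambda\tau+\ln w(0)+O(\|z\|)$. This proves (28) until $C_1$ reaches a fixed small level.

Taking $z=(0,we_1)$ with $w\downarrow0$ shows that $Z^+$ is a limit of time translates of solutions with $A=0$ and $C\in Q$. So it has these two properties as well. By Result 1 it tends to the sink $+m$, and Lemma 1 extends (28) to all later times.

For these approximating solutions, $C\ge0$ componentwise. The derivative $dC/d\tau$ is initially nonnegative, because $\gamma(w)>2w$ for small $w>0$. It solves a linear system whose coefficients are nonnegative apart from the diagonal term $-2$, so it stays nonnegative. In the limit we get $dC^+/d\tau\ge0$ and $h''\ge-2h'$. Since $h'>0$ near $-\infty$, it follows that $h'>0$ everywhere. ∎

We now prove Result 3 with
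$$\varepsilon=B+C_1(0)+\int_0^\infty e^{-\Lambda}\,dM_1 .\tag{29}$$
Write the variable of Lemma 2 as $Y=(w,V)$, where $w$ is its $C_1$ component. Let $U$ be the part of $V$ formed by the components $C_3,C_5,\dots$. All quantities involving $\widehat M$ are stopped if $Z$ leaves the ball of radius $R_0+1$.

*Step 1: a good event.* Apart from at most $n$ terms, $NC_n(0)$ is a sum of products of $n$ consecutive independent bonds. Hence $\mathbb E[C_n(0)-r^n]^2\le Kn/N$, a bound that is trivial for $n\ge N$.

Fix a large $L$ and then a small $\eta>0$. Define $\tau_1$ by $ae^{\lambda\tau_1}=\eta$. Then $\tau_1\to\infty$. Also $\delta\tau_1\to0$, because (16) implies $a\ge\delta^3$ eventually. By the inequalities of Chebyshev and Doob, the following bounds hold together with probability at least $1-K/L^2$:

1. $\|C(0)-(r^n)_{n\ge1}\|\le LN^{-1/2}$.
2. $\sup_{k\le\tau\le k+1}\|\widehat M(\tau)-\widehat M(k)\|\le L(k+1)N^{-1/2}$ for every integer $k\ge0$.
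3. $\sup_\tau|\int_0^\tau e^{-\Lambda}dM_1|\le LN^{-1/2}$ and $|\int_{\tau_1}^\infty e^{-\Lambda}dM_1|\le Le^{-\lambda\tau_1}N^{-1/2}$.
4. $\sup_\tau|\int_0^\tau e^{-\Lambda}\,d(\widehat M_1-M_1)|\le L\delta N^{-1/2}$.

We work on this event. Constants $K_L$, and those implied by $O_L$, depend on $L$ but not on $\eta$. The symbol $o(\cdot)$ refers to the given sequence, with $L$ and $\eta$ fixed.

*Step 2: the initial point.* Appendix C evaluates $u_1$ and $u_2$ at $(Z_*(0),0)$. Their $C_n$ components vanish for $n\ge3$. The $C_1$ component of $u_1$ is $-b_1$. If $v_0=0$, then $b_1=0$ and the $C_1$ component of $u_2$ is $-b_2(x_0)$.

Replacing $Z(0)$ by $Z_*(0)$ in the $u_j$ changes $Y(0)$ by $O(\delta\|C(0)\|)$, which is $o(a)$ by (16). If $v_0\ne0$, we also have $\delta^2=o(a)$. Indeed, either $|r|\ge\delta|b_1|/2$ and (16) applies, or $a\ge\delta|b_1|/2$. Finally, $|r|\le a+K\delta$ gives $|r|^3=o(a)$. Therefore
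$$w(0)=C_1(0)+B+o(a),\qquad\|U(0)\|\le K_La,\qquad\|Y(0)-Z_*(0)\|\le K_L(\delta+a).\tag{30}$$
In particular $|w(0)|\le La+o(a)$.

*Step 3: growth up to time $\tau_1$.* Let $\tau_2$ be the first time at which $|w|>3Lae^{\Lambda(\tau)}$ or $Z$ leaves the ball. Consider times $\tau\le\min(\tau_1,\tau_2)$. By (25),
$$dV=\big[\bar f_V(0,V)+O(|w|+\delta+N^{-1})\big]d\tau+d\widehat M_V .$$
The origin is a sink of the field $\bar f_V(0,\cdot)$, and it attracts $Z_*(0)$. Apply Lemma 1 on $[0,\tau]$, using bound 2 and $1+\tau\le Ke^{\lambda\tau}$. For $\eta$ small enough, this gives
$$\|Y(\tau)-Z_*(\tau)\|\le K_L(\delta+ae^{\lambda\tau}).\tag{31}$$

The odd correlations satisfy a better estimate. Because $f_1$ and $f_2$ commute with $P$, their odd components vanish when $w=0$ and $U=0$. These components are therefore $O(|w|+\|U\|)$. Since $\overline{\gamma(x)}=O(|w|)$ at the point $Y$, we obtain
$$dU=\big[-2U+O(|w|+\delta\|U\|+\delta^3+N^{-1})\big]d\tau+d\widehat M_U,$$
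$$dw=\big[w\,G(Y)+O(\delta|w|+\delta\|U\|+\delta^3+N^{-1})\big]d\tau+d\widehat M_1 .$$
Variation of constants in the first equation, with (30) and bound 2, gives $\|U\|\le K_Lae^{\lambda\tau}$. In the second equation, (31) gives $G(Y)=\Lambda'(\tau)+O_L(\delta+ae^{\lambda\tau})$. Multiplying by $e^{-\Lambda}$, integrating and using bound 4, we find
$$\Big|e^{-\Lambda(\tau)}w(\tau)-w(0)-\int_0^\tau e^{-\Lambda}dM_1\Big|\le K_La\,(\delta\tau_1+\eta)+o(a).\tag{32}$$
Hence $e^{-\Lambda}|w|\le a\,[2L+K_L\eta+o(1)]<3La$ for small $\eta$. By (31), the ball is not left either. So $\tau_2>\tau_1$.

At time $\tau_1$ we have $Z-Y=O(\delta)$, while $ae^{\Lambda(\tau_1)}\ge\eta e^{-\Lambda_0}$. Combining (29)–(32) with bound 3 yields
$$C_1(\tau_1)=e^{\Lambda(\tau_1)}\big[\varepsilon+a\,O_L(\eta)+o(a)\big],\qquad\|Z(\tau_1)\|\le K_L\eta+o(1).\tag{33}$$

*Step 4: the law of $\varepsilon$.* By the ordinary central limit theorem, $\sqrt N\,[C_1(0)-r]$ tends to a standard Gaussian.

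Now condition on any sequence of initial configurations satisfying bound 1. Bounds 2–4 still hold with conditional probability at least $1-K/L^2$, and $L$ can be increased at will. So (31) shows that $C\to0$ in probability, uniformly on bounded intervals of $\tau$. By (4), the predictable quadratic variation of $\sqrt N\int_0^\tau e^{-\Lambda}dM_1$ tends to $4\int_0^\tau e^{-2\Lambda}d\tau'$. Its jumps are $O(N^{-1/2})$.

A martingale with uniformly vanishing jumps and a continuous deterministic limiting quadratic variation has a Gaussian limit [17, Theorem 7.1.4]. The part of the integral beyond time $\tau$ has variance at most $Ke^{-2\lambda\tau}$, so this conclusion extends to $\tau=\infty$. The limit does not depend on the conditioning. Thus the two random terms of (29) are asymptotically independent, and (17) holds with $s$ as in (12).

The limiting Gaussian is nondegenerate. Considering separately the cases where $\sqrt N|r+B|$ is smaller or larger than $\sqrt L$, we get
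$$\lim_{L\to\infty}\limsup\,\mathbb P(|\varepsilon|<a/L)=0 .$$
We may therefore assume that $a/L\le|\varepsilon|\le2La$.

*Step 5: the transition.* For $\tau\le\tau_1$, both $Z-Z_*$ and $Z^\pm(\tau-\tau_\varepsilon)$ are $O_L(\eta)+o(1)$, by (31) and the definition of $\tau_\varepsilon$. For $\tau\ge\tau_1$, we have $Z_*=o(1)$.

By (33), for small $\eta$ the number $C_1(\tau_1)$ has the sign of $\varepsilon$ and modulus at least $\eta/K_L$. Moreover
$$\tau_1-\lambda^{-1}\ln|C_1(\tau_1)|=\tau_\varepsilon+O_L(\eta)+o(1).$$
Use the Markov property at $\tau_1$ and Result 2(a) with $c_0=\eta/K_L$. Since $\ln(1+T)=o(N)$, the difference $Z(\tau)-\Theta_{\tau-\tau_1}(Z(\tau_1))$ tends to zero in probability, uniformly on $[\tau_1,T]$. By Lemma 3 and the boundedness of $dZ^\pm/d\tau$, this averaged orbit stays within $O_L(\eta)+o(1)$ of $Z^\pm(\tau-\tau_\varepsilon)$.

Take the limit along the sequence, then let $\eta\to0$, and finally let $L\to\infty$. This proves (18). Deleting the noise terms gives the proof for (5). Formula (19) follows from (17). Formula (20) follows from (18) with $T=N$, since $h$ is strictly increasing. ∎

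### 5.4. Derivation of Result 4

By Appendix B, the origin is a hyperbolic equilibrium of (5) with a single unstable eigenvalue $z_\delta>0$, which solves $(1+\delta^2z^2)(z+2)=2/\theta$. In a neighborhood $\mathcal U$ of the origin, the local stable manifold is the zero set of an analytic function $\Psi$. We normalize $\Psi$ so that its linear part is the left eigenvector
$$C_1+\delta(z_\delta+2)\,p+\delta^2z_\delta(z_\delta+2)\,x .\tag{34}$$

(a) By Result 1, the complement of $\mathcal S$ consists of the initial data attracted to the two sinks. So $\mathcal S$ is closed.

Let $\mathcal S'$ be a compact subset of $\mathcal S$. For initial data in $\mathcal S'$, the functional $\mathcal H$ of Appendix A decreases to zero, and at each time it depends continuously on the data. By Dini's theorem the convergence is uniform. By the last paragraph of Appendix A, these orbits approach the set of three equilibria uniformly. Each orbit is continuous and tends to the origin. Hence there is a time $T$ after which all of them remain in $\mathcal U$.

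Near each of its points, $\mathcal S$ is therefore the zero set of an analytic function $(x_0,v_0)\mapsto\Psi(X(T))$. By the identity theorem, the interior of $\mathcal S$ is both open and closed. It is not the whole plane, because (34) shows that this function has nonzero gradient at $(0,0)$. So the interior is empty. None of the local defining functions vanishes identically, and hence $\mathcal S$ has measure zero.

The statement about $t_\ell$ follows from Result 2(b), since $C(0)\to0$ in probability.

(b) The derivative of $\Psi$ along (5) vanishes on $\{\Psi=0\}$. It therefore equals $\Psi\,[z_\delta+O(\|X\|)]$. Put $\zeta=\sqrt N\,\Psi(X)$ and restrict $X$ to a small neighborhood of the origin. Then $\zeta$ has jumps $O(N^{-1/2})$ and drift $\tilde z\zeta+O(N^{-1/2})$, where $\tilde z\ge z_\delta/2$. By (4) and (34), its quadratic variation rate lies in $[3,5]$ for large $N$.

Let $L^2=10/z_\delta$. The function $\ln(L^2+\zeta^2)$ has bounded first and third derivatives. Its drift is therefore at least
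$$\frac{z_\delta}2\,\frac{\zeta^2}{L^2+\zeta^2}+\frac{3L^2}{(L^2+\zeta^2)^2}-KN^{-1/2},$$
which exceeds a constant $c>0$ for large $N$. Up to the exit time, this function can increase by at most $K\ln N$. Dynkin's formula completes the proof. ∎

## 6. Conclusions

The modulation equations of [5] are an accurate description of the stochastic system up to exponentially long times, provided that $\theta>1$, or that $\theta<1$ and $C_1(0)$ is bounded away from zero. For random initial spins they describe only the first stage of the motion. The oscillator then leaves the unstable position at the time (20), and it chooses a phase with the probability (19). At fixed $\delta$, the thermodynamic limit does not stabilize the unstable state, except for a null set of initial positions and velocities.

Our estimates hold at fixed temperature, and their constants are not uniform as $\theta\to0$ or $\theta\to1$. Result 3 does not give the escape law when (16) fails. For random spins this happens only at finitely many initial conditions, and only if $N$ is at least of order $\delta^{-6}$.

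## Appendix A. H-theorem for the infinite system

Consider a solution of (5) with $C(0)\in Q$. For each $q\in[0,\pi]$, define a fictive coupling $g_q$ by
$$\frac{dg_q}{d\tau}=2(1-g_q\cos q)\,[\gamma(x)-g_q],\qquad g_q(0)=0.\tag{A.1}$$
Then $|g_q(\tau)|\le\max_{[0,\tau]}|\gamma(x)|<1$. Put
$$C_n^\circ=\frac1\pi\int_0^\pi\frac{g_q\sin q\,\sin nq}{1-g_q\cos q}\,dq,\qquad n\ge1 .\tag{A.2}$$
The sine transform turns $S$ into multiplication by $2\cos q$. Hence, for every number $\gamma$,
$$F_n(\gamma,C^\circ)=\frac2\pi\int_0^\pi\sin q\,\sin nq\;\frac{\gamma-g_q}{1-g_q\cos q}\,dq .\tag{A.3}$$
It follows that $dC^\circ/d\tau=F(\gamma(x),C^\circ)$. If instead $g_q\equiv\gamma(x)$, then (A.2) is the bounded solution of $F=0$, so that
$$\frac1\pi\int_0^\pi\frac{\gamma(x)\sin q\,\sin nq}{1-\gamma(x)\cos q}\,dq=\tanh^n\frac x\theta .\tag{A.4}$$

*Loss of the initial correlations.* The difference $d=C-C^\circ$ equals $e^{\Gamma S-2\tau}C(0)$, where $\Gamma=\int_0^\tau\gamma(x)\,d\tau'$. Thus $\sup_n|d_n|\le e^{2|\Gamma|-2\tau}$. In the fast time, the oscillator equation gives
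$$x(t)+x(t+\pi)=\int_0^\pi C_1(t+t')\sin t'\,dt'\in[-2,2].$$
One of the two positions is therefore at most $1$, and one is at least $-1$. Hence $|\gamma(x(t))+\gamma(x(t+\pi))|\le1+\gamma(1)$, and
$$\sup_n|d_n(\tau)|\le Ke^{-[1-\gamma(1)]\tau}.\tag{A.5}$$
This estimate needs no bound on $x$.

*The functional.* Define $\mathcal H=E+\Phi$, where
$$E=\frac{p^2+x^2}2-xC_1,\qquad\Phi=\frac1\pi\int_0^\pi\sin^2q\int_0^{g_q}\frac{\gamma^{-1}(g)\,dg}{(1-g\cos q)^2}\,dq\ \ge0 .\tag{A.6}$$
Here $\gamma^{-1}$ is the inverse function of $\gamma$. We have $dE/d\tau=-xF_1(\gamma(x),C)$. Using (A.1) and (A.3), we obtain
$$\frac{d\mathcal H}{d\tau}=-\frac2\pi\int_0^\pi\sin^2q\,\frac{[x-\gamma^{-1}(g_q)]\,[\gamma(x)-g_q]}{1-g_q\cos q}\,dq-x\,[\gamma(x)d_2-2d_1].\tag{A.7}$$
Since $(\gamma^{-1})'\ge\theta/2$, this implies
$$\frac{d\mathcal H}{d\tau}\le-\frac\theta{2\pi}J+3|x|\sup_n|d_n|,\qquad J=\int_0^\pi\sin^2q\,[\gamma(x)-g_q]^2dq .\tag{A.8}$$
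For $C(0)=0$ the last term is absent, and $\mathcal H$ is nonincreasing. In general $|x|$ grows at most linearly, so that term is integrable by (A.5). Thus $\mathcal H$ is bounded above.

Because $\mathcal H\ge(p^2+x^2)/2-|x|$, both $x$ and $p$ are bounded. Consequently $|g_q|$ is bounded away from one, $J$ is Lipschitz in $\tau$, and $\int_0^\infty J\,d\tau<\infty$. It follows that $J\to0$.

*Convergence.* By (A.2), (A.4) and the Cauchy–Schwarz inequality,
$$\big|C_n-\tanh^n(x/\theta)\big|\le K\sqrt J+|d_n|.\tag{A.9}$$
The orbit is precompact. Any limit of its translates $X(\tau_j+\cdot)$, with $\tau_j\to\infty$, is a solution on which $C_n=\tanh^n(x/\theta)$ at all times. On this solution $F=0$, so $C$ is constant. Then $x$ is constant too, and the solution is an equilibrium. The limit set is connected and the equilibria are finite in number. So the orbit converges to one of them.

*The averaged equations.* Replace $\gamma(x)$ by $\overline{\gamma(x)}$ in (A.1). By (9), $R$ does not increase. Hence $|\overline{\gamma(x)}|\le\gamma(1+R(0))<1$, and $d$ again decays exponentially. Now $E=(R^2-C_1^2)/2$, and (8) gives $dE/d\tau=-\overline{xF_1(\gamma(x),C)}$. Thus (A.7) and (A.8) hold with their right hand sides averaged, and $\bar J\to0$. At every limit point, $C_n=\tanh^n[(C_1+R\sin\chi)/\theta]$ for all $\chi$. This forces $R=0$ and makes the point an equilibrium. Convergence follows as before.

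*Uniformity.* Consider solutions of (5) with $C(0)=0$ and bounded $(x_0,v_0)$. The bounds on $x$, $p$, $g_q$ and $dJ/d\tau$ are then uniform. On a solution that tends to the origin, $\mathcal H\to0$, because $\Phi\le K[J+\gamma(x)^2]$. For such a solution, $\int_\tau^\infty J\,d\tau'\le2\pi\mathcal H(\tau)/\theta$. If $\mathcal H\to0$ uniformly on a family of these solutions, then $J\to0$ uniformly. The argument following (A.9), applied to translates of varying members of the family, shows that their distance to the set of equilibria tends to zero uniformly.

## Appendix B. Spectrum at the equilibria

Let $\mu\in\{0,\pm m\}$ and $\gamma_\mu=\gamma(\mu)=2\mu/(1+\mu^2)$. A perturbation $\hat x$ of the position drives the correlations according to
$$\frac{d\hat C}{d\tau}=(\gamma_\mu S-2)\hat C+\gamma'(\mu)\,\hat x\,\nu,\qquad\nu_n=(1+\mu^2)\mu^{n-1}.$$
Our choice of $\rho$ gives $\|\gamma_\mu S\|<2$. So $z+2-\gamma_\mu S$ is invertible for $\mathrm{Re}\,z\ge0$. Since $\sum_n\nu_n\sin nq=\sin q/(1-\gamma_\mu\cos q)$, the response of $C_1$ is
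$$\Pi(z)=\gamma'(\mu)\big[(z+2-\gamma_\mu S)^{-1}\nu\big]_1=\frac{2\gamma'(\mu)}\pi\int_0^\pi\frac{\sin^2q\,dq}{(1-\gamma_\mu\cos q)(z+2-2\gamma_\mu\cos q)}.$$
Differentiating (A.4) with $n=1$ gives $\Pi(0)=(1-\mu^2)/\theta$. This is the slope of $\tanh(x/\theta)$ at $x=\mu$, so it is less than one for $\mu=\pm m$ and $\theta\ne1$.

Eliminate $\hat C$ and $\hat p$ from the resolvent equation for (5). A point $z$ with $\mathrm{Re}\,z\ge0$ then belongs to the spectrum exactly when
$$1+\delta^2z^2=\Pi(z).\tag{B.1}$$
If $\mathrm{Im}\,z>0$, the imaginary part of the left side is nonnegative and that of the right side is negative. By conjugation, there are no nonreal roots. For real $z\ge0$, the function $1+\delta^2z^2-\Pi(z)$ has positive derivative and tends to infinity.

Thus (B.1) has no root if $\Pi(0)<1$. It has exactly one root, which is simple and positive, if $\Pi(0)>1$. The second case occurs at the origin for $\theta<1$, where $\Pi(z)=2/[\theta(z+2)]$.

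For (8), the linearization at $\pm m$ is block diagonal. The amplitude $A$ has eigenvalue $-(1+m^2)\gamma'(m)/2=-\kappa$. For the correlations the condition is $\Pi(z)=1$, which is impossible in $\mathrm{Re}\,z\ge0$ because $|\Pi(z)|\le\Pi(0)<1$.

## Appendix C. Calculation of the bias

Put $y=x-C_1=R\sin\chi$. By (26), the $C_n$ component of $u_1$ is $\psi(y,p,C_1)\,(C_{n-1}+C_{n+1})$, where $\psi$ is the zero mean primitive in $\chi$ of $\gamma(C_1+y)-\overline{\gamma(C_1+y)}$.

The function $b$ in (13) is even in $\chi$, changes sign under $\chi\to\chi+\pi$, and vanishes at $\chi=\pm\pi/2$. It satisfies $\partial_\chi b=-\gamma(y)$. So $\psi=-b$ at $C_1=0$, and at $C=0$ the correlation part of $u_1$ is $-b\,e_1$. This gives the coefficient $b_1$ in (14a).

We next compute $u_2$ at $C=0$. There the field $f$ changes $C_1$ at rate $\gamma(y)$ and $y$ at rate $-\gamma(y)$, and it leaves $p$ and the other correlations fixed. For $n\ge3$, the $C_n$ components of both $Du_1\,f$ and $D\bar f\,u_1$ vanish. Hence those of $u_2$ vanish too.

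Let $\psi_2$ be the $C_1$ component of $u_2$. By symmetry, it changes sign under $\chi\to\chi+\pi$, and the $C_1$ component of $f_1$ is zero. Let $\psi_C=\partial\psi/\partial C_1$ at $C_1=0$, so that $\partial_\chi\psi_C=\gamma'-\overline{\gamma'}$. Here and below the argument of $\gamma$ is $y$. Equation (26) gives
$$\partial_\chi\psi_2=(2-\overline{\gamma'})\,b-\gamma\,\psi_C-\gamma\,\partial_yb ,$$
or equivalently
$$\partial_\chi(\psi_2-b\,\psi_C)=2b-\partial_y(\gamma b).$$
Integrating over $[-\pi/2,\pi/2]$, we find
$$-\psi_2\big|_{\chi=\pi/2}=\frac12\int_{-\pi/2}^{\pi/2}\partial_y(\gamma b)\,d\chi-2\int_0^{\pi/2}b\,d\chi .$$
Now use $\partial_y=\sin\chi\,\partial_R+R^{-1}\cos\chi\,\partial_\chi$ and $\gamma b=-\frac12\partial_\chi b^2$. Two integrations by parts give
$$\int_{-\pi/2}^{\pi/2}\partial_y(\gamma b)\,d\chi=\frac1R\frac d{dR}\Big[R\int_{-\pi/2}^{\pi/2}\gamma b\sin\chi\,d\chi\Big]=\frac1R\frac d{dR}\Big[R\int_0^{\pi/2}b^2\cos\chi\,d\chi\Big].$$
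Thus $-\psi_2=b_2(x_0)$ for $v_0=0$ and $x_0=R>0$. Negative values of $x_0$ follow by symmetry, and $x_0=0$ by continuity.

For small $R$, we have $b=(2R/\theta)\cos\chi+O(R^3)$, which gives (22). As $R/\theta\to\infty$, dominated convergence gives $b\to\pi/2-\chi$ and $R\,\partial_Rb\to0$ on $[0,\pi/2]$. This yields (23), and it also shows that $b_2(R)\to-\pi^2/4$ as $R\to\infty$ at fixed $\theta$. The function $b_2$ is odd and analytic on the real line, with nonzero limits at $\pm\infty$. It therefore has finitely many real zeros.
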